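\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{remk}[prop]{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.} }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{On the Brownian limit of the shape of an inhomogeneous\\ random word: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Houdr\'e and Xu showed that the centered and scaled RSK shape of a word with iid, non-uniform letters converges to a Brownian functional, distributed as the spectrum of a block diagonal Gaussian matrix. The convergence is derived here from the theorems of Greene and Donsker by way of one deterministic inequality. The law of the limit is then obtained from the central limit theorem for Poisson variables.
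\end{abstract}

\section{Introduction}

Let $W=X_1\cdots X_n$ be a word in the ordered alphabet $[m]=\{1,\dots,m\}$, and let $LI_n$ be the largest length of a weakly increasing subsequence of $W$. The Robinson--Schensted--Knuth (RSK) correspondence maps such words bijectively onto the pairs formed by a semi-standard tableau with entries in $[m]$ and a standard tableau of the same shape $\la=(\la_1\ge\dots\ge\la_m\ge0)$, a partition of $n$. One has $\la_1=LI_n$. More generally, Greene's theorem (\cite{Gr}, \cite[Chapter 3]{Fu}) states that
\begin{equation}\label{greene}
\la_1+\dots+\la_l=\max\big\{|I_1\cup\dots\cup I_l|:\ (X_i)_{i\in I_r}\text{ is weakly increasing for each }r\big\}.
\end{equation}

For iid uniform letters, the fluctuations of $\la$ are given by the spectrum of the traceless Gaussian Unitary Ensemble (GUE); see Kerov \cite{Ke}, Tracy and Widom \cite{TW} for the top row, Johansson \cite{Jo} and Kuperberg \cite{Ku}. Its, Tracy and Widom \cite{ITW} treated non-uniform letters through the asymptotics of Schur polynomials, and found one GUE block for each group of equally likely letters. Other approaches are due to Bufetov \cite{Bu}, for distinct probabilities, and to M\'eliot \cite{Me}.

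Houdr\'e and Litherland \cite{HL1} wrote the limit of $LI_n$ as a Brownian functional. The main theorem of Houdr\'e and Xu \cite[Theorem 3.1]{HX} does so for the whole shape. Besides the invariance principle, their proof needs two facts: the subsequences in \eqref{greene} can be arranged along ordered lattice paths, and these paths can be confined to the most likely letters at a cost $o(\sqrt n)$. The second fact is the heart of the matter. It is quoted in \cite{HX} from the work of Houdr\'e and Litherland on Markov words \cite{HL2}, where the paths are handled through interlacing arrays of jump times.

Both facts are proved below in a paragraph each. The point is to regard the $l$ lattice paths as a single chain of $l$-element subsets of the alphabet. A chain remains a chain when some of its terms are deleted. The subsets whose probability is not maximal can therefore be dropped, with no interlacing condition to restore, and the loss is bounded by a modulus of continuity. No probabilistic estimate is needed, and all the rows are treated at once.

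The note is organized as follows. Section 2 fixes the notation and recalls the matrix ensemble. Section 3 contains the complete proof of the theorem of Houdr\'e and Xu. In Section 4, a Poissonized word identifies the limit with a spectrum, without Stirling's formula or a local limit theorem.

\section{Generalized Traceless GUE}

Fix a probability vector $p=(p_1,\dots,p_m)$ with positive entries, and a permutation $\tau$ of $[m]$ with $p_{\tau(1)}\ge\dots\ge p_{\tau(m)}$. Let $p^{(1)}>\dots>p^{(K)}$ be the distinct values of the $p_j$, and $d_1,\dots,d_K$ their multiplicities. Put
\[
m_k=d_1+\dots+d_{k-1},\qquad s_l=p_{\tau(1)}+\dots+p_{\tau(l)}.
\]
The $k$th \emph{block} is the set of indices $m_k<l\le m_k+d_k$, on which $p_{\tau(l)}=p^{(k)}$.

A $d\times d$ GUE matrix is a random Hermitian matrix with density proportional to $\exp(-\operatorname{tr}{\bf G}^2/2)$. By \cite[Theorem 2.5.2]{AGZ}, its eigenvalues, in non-increasing order, have density
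\begin{equation}\label{gue}
\rho_d(x)=\frac{1}{0!\,1!\cdots(d-1)!}\prod_{i<j}\big(\max(x_i-x_j,0)\big)^2
\end{equation}
with respect to the standard Gaussian measure on $\R^d$. The function $\rho_d$ is continuous.

Now let ${\bf G}$ be the direct sum of independent GUE matrices of sizes $d_1,\dots,d_K$, and let ${\bf R}=\operatorname{diag}(\sqrt{p_{\tau(1)}},\dots,\sqrt{p_{\tau(m)}})$. The \emph{generalized traceless GUE} of \cite{HX} is the law of ${\bf G}^0={\bf G}-\operatorname{tr}({\bf RG}){\bf R}$. Write $\xi$ and $\xi^0$ for the spectra of ${\bf G}$ and ${\bf G}^0$, listed block by block and non-increasingly within each block. Since ${\bf R}$ is scalar on each block,
\begin{equation}\label{xi0}
\xi^0_l=\xi_l-\sqrt{p_{\tau(l)}}\sum_{i=1}^m\sqrt{p_{\tau(i)}}\,\xi_i,\qquad l=1,\dots,m.
\end{equation}

\section{Young Diagrams and Chains of Subsets}

Let $B=(B^1,\dots,B^m)$ be a centered Brownian motion, with coordinates indexed by the letters, such that
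\begin{equation}\label{cov}
\operatorname{Cov}\big(B^i(t),B^j(t)\big)=t\,(p_i{\bf 1}_{i=j}-p_ip_j).
\end{equation}
(The matrix displayed in \cite[(3.1)]{HX} is this covariance, written in the order $\tau(1),\dots,\tau(m)$.) Set $\hat L^0_m=0$ and, for $l=m_k+r$ with $1\le r\le d_k$,
\begin{equation}\label{Lhat}
\hat L^l_m=\sum_{j=1}^{m_k}B^{\tau(j)}(1)+\sup\sum_{j=m_k+1}^{m_k+d_k}\ \sum_{i=1}^{r}\Big(B^{\tau(j)}(t^i_{j-i+1})-B^{\tau(j)}(t^i_{j-i})\Big).
\end{equation}
The supremum runs over the arrays $(t^i_j)_{1\le i\le r,\,j\in\mathbb Z}$ satisfying
\begin{equation}\label{array}
t^{i+1}_j\le t^i_j\le t^i_{j+1},\qquad t^i_j=0\ \text{ for }j\le m_k,\qquad t^i_j=1\ \text{ for }j>m_k+d_k-r.
\end{equation}

\begin{theo}[Houdr\'e and Xu]\label{main}
Let $\la$ be the RSK shape of a word of $n$ iid letters with law $p$. Then, as $n\to\infty$,
\[
\left(\frac{\la_l-np_{\tau(l)}}{\sqrt n}\right)_{1\le l\le m}\Longrightarrow\big(\hat L^l_m-\hat L^{l-1}_m\big)_{1\le l\le m}.
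\]
\end{theo}

The law of $(B^{\tau(j)})_j$ does not depend on how $\tau$ breaks ties, so from now on we take $\tau$ increasing on each block.

For $l$-element subsets of $[m]$, write $A\le A'$ if, for every $i$, the $i$th smallest element of $A$ is at most that of $A'$. Equivalently,
\begin{equation}\label{order}
|A\cap[j]|\ge|A'\cap[j]|\qquad\text{for all }j.
\end{equation}
An \emph{$l$-path} is a non-decreasing, left-continuous step function $\pi$ from $(0,1]$ to the $l$-element subsets of $[m]$. If its distinct values are $A_1,\dots,A_q$, taken on the intervals $(t_0,t_1],\dots,(t_{q-1},t_q]$, and if $f:[0,1]\to\R^m$ is bounded, let
\[
\pi[f]=\sum_{i=1}^q\ \sum_{j\in A_i}\big(f^j(t_i)-f^j(t_{i-1})\big).
\]
The sum of the elements of $\pi(t)$ increases at each jump, so $q\le m^2$.

Call an $l$-element set $A$ \emph{heavy} if $p(A)=\sum_{j\in A}p_j$ has its largest possible value $s_l$, and \emph{light} otherwise. Fix $\delta>0$ such that $p(A)\le s_{|A|}-\delta$ for all light sets. A path is \emph{heavy} if all its values are. Put $L^0=0$ and
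\[
L^l(f)=\sup\{\pi[f]:\ \pi\text{ is a heavy $l$-path}\}.
\]
Write $|\cdot|$ for the $\ell^1$ norm on $\R^m$, $\|f\|=\sup_t|f(t)|$ and $\omega(f,\eta)=\sup_{|t'-t|\le\eta}|f(t')-f(t)|$. For $c>0$ and any bounded real function $y$ with $y(0)=0$,
\begin{equation}\label{basic}
|L^l(f)-L^l(g)|\le2m^2\|f-g\|,\qquad L^l(cf+yp)=cL^l(f)+s_l\,y(1),
\end{equation}
since both relations hold for each heavy path.

The next two lemmas are deterministic. Take any word $X_1\cdots X_n$, with shape $\la$, place its letters at times $0<u_1<\dots<u_n\le1$, and let $N^j(t)$ be the number of letters $j$ placed in $(0,t]$. Thus $\pi[N]$ counts the indices $i$ with $X_i\in\pi(u_i)$.

\begin{lem}\label{chain}
For $1\le l\le m$, the sum $\la_1+\dots+\la_l$ is the maximum of $\pi[N]$ over all $l$-paths.
\end{lem}

\begin{pf}
Given $\pi$ and $r\le l$, the indices $i$ for which $X_i$ is the $r$th smallest element of $\pi(u_i)$ carry a weakly increasing subsequence. Hence $\pi[N]\le\la_1+\dots+\la_l$, by \eqref{greene}.

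Conversely, let $I=I_1\cup\dots\cup I_l$ attain the maximum in \eqref{greene}. For $0\le j\le m$, let $c_t(j)$ be the largest length of a strictly decreasing subsequence using only indices $i\in I$ with $u_i\ge t$ and $X_i\le j$. Such a subsequence meets each $I_r$, and uses each letter, at most once. So $c_t(m)\le l$ and $c_t(j)-c_t(j-1)\in\{0,1\}$. Therefore
\[
H_t(j)=\max\big(c_t(j),\ j+l-m\big)
\]
climbs from $H_t(0)=0$ to $H_t(m)=l$ by steps $0$ or $1$, and there is a unique $l$-element set $\pi(t)$ with $|\pi(t)\cap[j]|=H_t(j)$ for all $j$. As $H_t(j)$ is non-increasing and left-continuous in $t$, \eqref{order} shows that $\pi$ is an $l$-path. Now let $i\in I$, $t=u_i$ and $j=X_i$. The letter $X_i$ can be put in front of any subsequence counted by $c_t(j-1)$. Both terms of the maximum thus increase by one from $j-1$ to $j$, which means that $X_i\in\pi(u_i)$. Hence $\pi[N]\ge|I|$.
\end{pf}

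\begin{lem}\label{key}
Let $\al>0$, $Z(t)=(N(t)-\al tp)/\sqrt\al$ and $\eta=2\|Z\|/(\delta\sqrt\al)$. For $1\le l\le m$,
\[
0\le\frac{\la_1+\dots+\la_l-\al s_l}{\sqrt\al}-L^l(Z)\le m^2\,\omega(Z,\eta).
\]
\end{lem}

\begin{pf}
Let $\pi$ attain the maximum in Lemma \ref{chain}. By \eqref{basic}, the middle expression equals $(\pi[N]-L^l(N))/\sqrt\al$, which is nonnegative.

Replace each light value of $\pi$ by the last heavy value before it or, failing that, by the first heavy value after it. If $\pi$ has no heavy value, use one fixed heavy set throughout. The result is still non-decreasing, so it is a heavy path. Replacing a light $A$ by a heavy $A'$ on an interval $(t,t']$ lowers $\pi[N]/\sqrt\al$ by
\[
\frac1{\sqrt\al}\sum_{j=1}^m\big({\bf 1}_A(j)-{\bf 1}_{A'}(j)\big)\big(N^j(t')-N^j(t)\big)\ \le\ |Z(t')-Z(t)|-\delta\sqrt\al\,(t'-t).
\]
The right side is negative if $t'-t>\eta$, and at most $\omega(Z,\eta)$ otherwise. There are at most $m^2$ replacements.
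\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Take $u_i=i/n$ and $\al=n$, and write $Z_n,\eta_n$ for $Z,\eta$. The vectors $({\bf 1}_{X_i=j})_{j\in[m]}$ are iid, with mean $p$ and covariance $\operatorname{diag}(p)-pp^T$. By Donsker's theorem \cite{Bi}, $Z_n\Longrightarrow B$ in the Skorokhod space. Since $B$ is continuous and $Z_n$ determines the word, Skorokhod's representation theorem lets us assume that $\|Z_n-B\|\to0$ almost surely. Then $\eta_n\to0$, and
\[
\omega(Z_n,\eta_n)\le\omega(B,\eta_n)+2\|Z_n-B\|\longrightarrow0.
\]
Lemma \ref{key} and \eqref{basic} now give, almost surely and for all $l$ at once,
\begin{equation}\label{conv}
\frac{\la_1+\dots+\la_l-ns_l}{\sqrt n}\longrightarrow L^l(B).
\end{equation}

It remains to see that $L^l(B)=\hat L^l_m$, which is a change of notation. Let $l=m_k+r$. The heavy sets are the sets
\begin{equation}\label{heavy}
\tau\big([m_k]\cup\{b_1,\dots,b_r\}\big),\qquad m_k<b_1<\dots<b_r\le m_k+d_k.
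\end{equation}
Their common part cancels in \eqref{order} and $\tau$ is increasing on the block, so they are ordered by comparing the $b_i$ one by one. A heavy path is thus a family of non-decreasing, left-continuous, integer-valued functions $b_i(t)$ such that
\[
m_k\le b_1(t)-1\le b_2(t)-2\le\dots\le b_r(t)-r\le m_k+d_k-r.
\]
The relation $\{t:b_i(t)-i<j\}=(0,t^i_j]$ matches these families bijectively with the arrays \eqref{array}, and $b_i=j$ exactly on $(t^i_{j-i},t^i_{j-i+1}]$. So $L^l(B)$ is the right side of \eqref{Lhat}. Taking successive differences in \eqref{conv} proves the theorem.
\end{pf}

\begin{remk}\rm
\begin{itemize}
\item[(i)] The statement of Lemma \ref{chain} is known in other forms. It is obtained in \cite[Theorem 3.1]{HL2} by rebuilding the subsequences one after another, and in \cite{BH} through three lemmas on lattice paths. The formula for $H_t$ replaces these constructions. Reading a word along a chain of subsets is also the basis of the tropical representation of the plactic monoid due to Johnson and Kambites \cite{JK}.

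\item[(ii)] The closest antecedent of Lemma \ref{key} known to us is \cite[Lemma 2.3]{DH}. There Deslandes and Houdr\'e treat $l=1$ by handing the time spent on the less likely letters to a most likely one, with an error of order $(\log n)^2$ for fixed $p$. The replacement used above gives order $\log n$ for every $l$. Indeed, each loss in $\pi[N]$ is a sum of ${\bf 1}_A(X_i)-{\bf 1}_{A'}(X_i)$ over an interval of indices. For a fixed interval of length $v$ and fixed $A,A'$, Hoeffding's inequality bounds the probability that this sum exceeds $x>0$ by $e^{-(x+\delta v)^2/(2v)}\le e^{-2\delta x}$. Hence
\[
\PP\big(\la_1+\dots+\la_l-L^l(N)>m^2x\big)\le4^mn^2e^{-2\delta x}.
\]

\item[(iii)] The proof of Theorem \ref{main} used independence only to get $Z_n\Longrightarrow B$. With $\tau$ increasing on blocks, it applies to any random words for which $Z_n$ converges in law to a continuous process. This includes the Markov words of \cite{HL2}. Matrix models for the resulting limits are studied in \cite{HK}.
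\end{itemize}
\end{remk}

\section{Poissonized Words and the Law of the Limit}

In \cite{HX}, the law of the limit is found by comparing Theorem \ref{main} with the asymptotics of \cite{ITW}. Here we compute it directly, starting with a single block. For $f:[0,1]\to\R^d$, let $D^r_d(f)$ be the supremum of $\pi[f]$ over all $r$-paths in the alphabet $[d]$, with $D^0_d=0$. This is the functional $L^r$ of the uniform law on $[d]$.

The following identity is due to Baryshnikov \cite{Ba} and to Gravner, Tracy and Widom \cite{GTW} for the largest eigenvalue; for the whole spectrum see \cite{OY,Do,BH}. Our proof uses Johansson's Charlier ensemble \cite{Jo}, and passes from Poisson processes to Brownian motions as O'Connell and Yor do \cite{OY}. The idea that the GUE density is a classical central limit with a polynomial weight appears in \cite{Ku}.

\begin{prop}\label{block}
If $\beta$ is a standard Brownian motion in $\R^d$, then $\big(D^r_d(\beta)-D^{r-1}_d(\beta)\big)_{1\le r\le d}$ has the law of the ordered spectrum of a $d\times d$ GUE matrix.
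\end{prop}

\begin{pf}
Let $N^1,\dots,N^d$ be independent Poisson processes of rate $\al$ on $[0,1]$, and form a word by writing the letter $j$ at each jump of $N^j$. Let $\la$ be its shape, and put
\[
h_r=\la_r+d-r,\qquad x_r=(h_r-\al)/\sqrt\al,\qquad Z^j(t)=(N^j(t)-\al t)/\sqrt\al.
\]
By Lemma \ref{chain}, $x_r=D^r_d(Z)-D^{r-1}_d(Z)+(d-r)/\sqrt\al$. As $\al\to\infty$, the invariance principle gives $Z\Longrightarrow\beta$, so by \eqref{basic} $x$ converges in law to the vector in the statement.

On the other hand, each word of length $n$ has probability $e^{-d\al}\al^n/n!$. Write $\Delta(h)=\prod_{i<j}(h_i-h_j)$. The numbers of standard tableaux, and of semi-standard tableaux with entries in $[d]$, of shape $\la$ are respectively \cite[Section 7.21]{St}
\[
\frac{n!\,\Delta(h)}{h_1!\cdots h_d!}\qquad\text{and}\qquad\frac{\Delta(h)}{0!\,1!\cdots(d-1)!},
\]
and their product counts the words of that shape. Since $\sum_rh_r=n+\binom d2$ and $\Delta(h)^2=\al^{\binom d2}\Delta(x)^2$, the probability of a given value of $h$ is
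\[
\rho_d(x)\prod_{r=1}^d\frac{e^{-\al}\al^{h_r}}{h_r!}.
\]
This holds for every vector $h$ of nonnegative integers, because $\rho_d(x)=0$ unless $h$ is strictly decreasing. The product is the probability that $N(1)=h$. Hence, for $g$ continuous with compact support,
\[
\E\,g(x)=\E\,(g\rho_d)(Z(1))\longrightarrow\E\,(g\rho_d)(\beta(1)).
\]
Such functions determine a law, so \eqref{gue} identifies the limit of $x$ as the GUE spectrum.
\end{pf}

The first part of the next theorem is the matrix description of the limit in \cite{HX}. The second is the Poissonized limit law of \cite[Theorem 4.2]{HX}.

\begin{theo}\label{matrix}
Let $\xi$ and $\xi^0$ be the spectra defined in Section 2.
\begin{itemize}
\item[(i)] The vector $\big((\hat L^l_m-\hat L^{l-1}_m)/\sqrt{p_{\tau(l)}}\big)_{1\le l\le m}$ has the law of $\xi^0$.
\item[(ii)] If the word has iid letters with law $p$ and an independent Poisson length of mean $\al$, then $\big((\la_l-\al p_{\tau(l)})/\sqrt{\al p_{\tau(l)}}\big)_{1\le l\le m}\Longrightarrow\xi$ as $\al\to\infty$.
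\end{itemize}
\end{theo}

\begin{pf}
Let $\beta$ be a standard Brownian motion in $\R^m$ and put $V^j=\sqrt{p_j}\,\beta^j$. By \eqref{heavy}, for $0\le r\le d_k$,
\[
L^{m_k+r}(V)=\sum_{j=1}^{m_k}V^{\tau(j)}(1)+\sqrt{p^{(k)}}\;D^r_{d_k}\big(\beta^{\tau(m_k+1)},\dots,\beta^{\tau(m_k+d_k)}\big).
\]
Different blocks use independent coordinates of $\beta$, so Proposition \ref{block} allows us to take $\xi_l=(L^l(V)-L^{l-1}(V))/\sqrt{p_{\tau(l)}}$.

Let $Y=\sum_jV^j$. The process $V-Yp$ has covariance \eqref{cov}, so we may take it as $B$. By \eqref{basic},
\[
\frac{L^l(B)-L^{l-1}(B)}{\sqrt{p_{\tau(l)}}}=\xi_l-\sqrt{p_{\tau(l)}}\,Y(1),\qquad\text{while}\qquad Y(1)=L^m(V)=\sum_{i=1}^m\sqrt{p_{\tau(i)}}\,\xi_i.
\]
Comparison with \eqref{xi0} proves (i).

For (ii), generate the word from independent Poisson processes $N^j$ of rates $\al p_j$. The process $Z$ of Lemma \ref{key} then converges in law to $V$, and the proof of \eqref{conv} applies with $\al$ and $V$ in place of $n$ and $B$.
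\end{pf}

\end{document}
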